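\documentclass[12pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\esssup}{\operatorname*{\mathrm{ess\,sup}}}

\begin{document}
\title[Smoothness of the indirect utility process]{The exact order of smoothness of the indirect utility process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many times the indirect utility process of a trading strategy can be differentiated with respect to a perturbation of the drift and the volatility in an incomplete market with continuous prices. If the relative risk aversion is smooth and takes values in $[c_1,c_2]$, the critical order is $r^*=2\sqrt{c_2}/(\sqrt{c_2}-\sqrt{c_1})$. Taylor expansions with a remainder of order $r$ hold almost surely and uniformly in time for every $r<r^*$, and also for $r=r^*$ unless $r^*$ is an integer. Examples show that this range cannot be enlarged for any $c_1<c_2$.
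\end{abstract}
\maketitle

\section{Introduction}

The indirect utility $J_t$ of a portfolio is the best conditional expected utility available to an investor who holds that portfolio until time $t$. Since the coefficients of a market are known only approximately, one would like to expand $J$ in the size $\eps$ of a misspecification. For a continuous risky asset and a relative risk aversion between two positive constants $c_1$ and $c_2$, Mostovyi \cite[Theorem 4.10]{Mos21} proved that $J^\eps_t$ has a first derivative at $\eps=0$. The derivative is taken in probability for each fixed $t$, and an exponential moment condition is imposed for each $t$.

We impose this condition at $t=0$ only, allow for several assets, and prove that almost surely $\eps\mapsto J^\eps$ is differentiable with a Lipschitz derivative on an interval around the origin, as a map into the space of paths with the uniform norm. We then find the exact order to which the expansion can be continued for a smooth utility. It is governed by
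\begin{equation}\label{rstar}
r^*:=\frac{2\sqrt{c_2}}{\sqrt{c_2}-\sqrt{c_1}}\in(2,\infty].
\end{equation}
By Theorems \ref{thmMain} and \ref{thmSharp}, {\it an expansion with a remainder $O(|\eps|^r)$ holds in every model if and only if $r<r^*$, or $r=r^*$ and $r^*$ is not an integer}. In particular, the derivative of order $k\geq3$ exists in every model if and only if $c_2/c_1<(k/(k-2))^2$. The threshold is $9$ for the third derivative and $4$ for the fourth. For power and logarithmic utilities, derivatives of all orders exist.

To our knowledge, the earlier expansions in general incomplete markets stop at the second order. Continuity in the market price of risk was studied in \cite{LZ07} and, at stopping times, in \cite{BK10}. At $t=0$, second-order results are due to Kramkov and S\^irbu \cite{KS06} for the initial wealth, to Larsen, Mostovyi and \v Zitkovi\'c \cite{LMZ18} for model perturbations and power utility, and to Mostovyi and S\^irbu \cite{MS19, MS24} for model perturbations and general utility. The regularity of dynamic value functions in wealth is considered in \cite{MT16}. Expansions of all orders, in the initial wealth or in the preferences, are obtained in \cite{MSZ24, MZ26} for stochastically dominant markets and completely monotonic inverse marginal utilities. In general semimartingale models even the second derivative can fail to exist, see \cite{KS06, MSZ24}.

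Mathematically, we start from two known devices. A perturbation of the drift is a change of num\'eraire \cite{MS19, Mos21}. With the optimal wealth as the num\'eraire, the primal and dual corrections become orthogonal martingales, which give lower and upper bounds on the value \cite{KS06}. The new step is to determine the integrability of these martingales and to convert it into smoothness. Their terminal values are linked through the risk aversion, and this forces their tails to be $O(y^{-r^*})$. Continuity of the prices allows us to truncate the corrections of all orders at a cost determined by these tails. A reverse H\"older estimate makes the constants uniform in time.

With $K=\sqrt{c_2/c_1}$ we have $r^*=2K/(K-1)$. This is the critical exponent for the gradients of planar quasiconformal maps and of solutions to planar elliptic equations \cite{Ast94, LN97}. Our tail estimate is a martingale analogue of those results. Its proof uses ideas of Burkholder \cite{Bur91} and Gehring \cite{Geh73}; see \cite{BO13} for other martingale counterparts of Astala's theorem. The tree behind our counterexample is the staircase laminate of Faraco \cite{Far03}, see also \cite{AFS08}.

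Section \ref{secModel} describes the model. Section \ref{secOpt} gives the properties of the optimizers, section \ref{secStab} establishes the smoothness of the indirect utility process, and section \ref{secSharp} shows that the order obtained is exact.

\section{Model}\label{secModel}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$. The filtration need not be continuous. We write $\E_t$ for $\E[\,\cdot\,|\mathcal F_t]$. A (conditional) expectation is $-\infty$ wherever that of the negative part is infinite.

Let $M$ be a $d$-dimensional continuous local martingale with $M_0=0$, let $\lambda$ and $\nu$ be predictable and $M$-integrable, and let $\psi$ be a bounded predictable matrix-valued process. The $\eps$-market consists of a riskless asset with price $1$ and of $d$ risky assets with returns
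\begin{equation}\label{defR}
R^\eps:=(I+\eps\psi)\cdot S^\eps,\qquad S^\eps:=M+\langle M,(\lambda+\eps\nu)\cdot M\rangle .
\end{equation}
The model of \cite{Mos21} corresponds to $d=1$ and $\nu=\lambda\theta$. Let $\mathcal X^\eps(x)$ be the set of nonnegative processes $x+H\cdot R^\eps$. Multiplication by $\mathcal E(-(\lambda+\eps\nu)\cdot M)$ turns them into supermartingales. Thus there is no unbounded profit with bounded risk (NUPBR, see \cite{KK07}), and a wealth process with a strictly positive terminal value is strictly positive.

\subsection{Utility field and maximization problem}

\begin{Assumption}\label{asU}
The field $U:\Omega\times(0,\infty)\to\mathbb R$ is measurable in $\omega$ and continuously differentiable in $x$, with $U'>0$. For some constants $0<c_1\leq c_2$, the function $\varphi(y):=-\log U'(e^y)$ satisfies
$$c_1(y'-y)\leq\varphi(y')-\varphi(y)\leq c_2(y'-y),\qquad y<y'.$$
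\end{Assumption}

This restates \cite[Assumption 4.5]{Mos21}, with $\gamma_1=c_2$ and $\gamma_2=1/c_1$. Where it exists, $\varphi'(\log x)=-xU''(x)/U'(x)$ is the relative risk aversion. We set $U(0):=U(0+)$, $V(y):=\sup_{x>0}(U(x)-xy)$, and
$$K:=\sqrt{c_2/c_1},\qquad \kappa:=\sqrt{c_1c_2},\qquad b:=1+c_2+1/c_1\geq3 .$$
Integrating the bounds on $U'$ and on $-V'=(U')^{-1}$, we obtain, for $y=U'(x)$, $h\in\mathbb R$ and $j\geq1$,
\begin{align}
|U(xe^h)-U(x)|&\leq xy\,e^{b|h|},& |V(ye^h)-V(y)|&\leq xy\,e^{b|h|},\label{growth}\\
U(2x)-U(x)&\geq2^{-c_2}xy,& U(jx)-U(x)&\leq2j^{1-1/b}xy.\label{growth2}
\end{align}

Fix $\bar x>0$ and a predictable process of proportions $\pi$ such that $\pi$ and $\psi^\top\pi$ are $M$-integrable, for instance a locally bounded one. With $X^{\pi,\eps}:=\bar x\mathcal E(\pi\cdot R^\eps)$, the indirect utility process is
\begin{equation}\label{defJ}
J^\eps_t:=\esssup\left\{\E_t[U(X_T)]:\ X\in\mathcal X^\eps(\bar x),\ X=X^{\pi,\eps}\text{ on }[0,t]\right\}.
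\end{equation}

For $r>0$, let $k(r)$ be the largest integer strictly less than $r$. A function on an interval or a rectangle, with values in a Banach space, belongs to $\Lip(r)$ if it has bounded derivatives of orders $0,\dots,k(r)$ and those of order $k(r)$ are H\"older continuous with exponent $r-k(r)\in(0,1]$. Its norm is the maximum of these bounds and H\"older constants. For example, $\Lip(2)=C^{1,1}$.

\begin{Definition}\label{defSmooth}
Every $U$ satisfying Assumption \ref{asU} is called {\it smooth of order $2$}. It is {\it smooth of order} $s\in(2,\infty)$ if the $\Lip(s-2)$ norm of $\varphi'$ on $\mathbb R$ is bounded uniformly in $\omega$, and {\it of order $\infty$} if this holds for all such $s$. A real number $r\geq2$ is {\it admissible} for $s$ if
$$\text{(a)}\quad r\leq s\ \text{ and }\ r<r^*,\qquad\text{or}\qquad\text{(b)}\quad r=r^*<s\ \text{ and }\ r^*\notin\mathbb N.$$
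\end{Definition}
Since $r^*>2$, the value $r=2$ is always admissible.

\subsection{Technical assumptions}
Both of the following conditions concern the $0$-market at time $0$.

\begin{Assumption}\label{asFin}
For every $x>0$, $\sup_{X\in\mathcal X^0(x)}\E[U(X_T)]\in\mathbb R$.
\end{Assumption}

By Lemma \ref{lemExist} below, for $x=\bar x$ the supremum is attained at a strictly positive process $\hat X$, and $\hat D:=\hat X_TU'(\hat X_T)$ is integrable. Let $d\hat\Q/d\mathbb P:=\hat D/\E[\hat D]$, write $\hat\E$ for the expectation under $\hat\Q$, and set
$$F:=\nu\cdot R^0_T,\qquad G:=\langle\nu\cdot M\rangle_T,\qquad\Gamma:=1+|F|+G.$$

\begin{Assumption}\label{asPert}
$\hat\E[e^{\bar c\,\Gamma}]<\infty$ for some $\bar c>0$.
\end{Assumption}

Assumptions \ref{asU}, \ref{asFin} and \ref{asPert} are in force until the end of section \ref{secStab}. We put $c':=\bar c/(2b)$ and fix $\eps_0>0$ such that $2\eps_0\leq\min(1,c')$ and $\eps_0\sup\|\psi\|<1$.

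\begin{Remark}\label{remAs}
Assumption \ref{asFin} follows from \cite[Assumption 2.4]{Mos21}, and Assumption \ref{asPert} is the case $t=0$ of \cite[Assumption 4.4]{Mos21}. Assumption \ref{asPert} cannot be weakened for $U(x)=x^\gamma/\gamma$ with $\gamma\in(0,1)$. Indeed, \eqref{numeraire} below gives $J_0^{\pm\eps}\geq J^0_0\,\hat\E[\exp(\gamma(\pm\eps F+\eps^2G/2))]$, so the assumption is necessary even for the finiteness of $J_0^\eps$ near $\eps=0$.
\end{Remark}

\subsection{Reformulation of \eqref{defJ}}
Let $|\eps|\leq\eps_0$ and $L^\eps:=\mathcal E(-\eps\nu\cdot R^0)$. As $I+\eps\psi$ is invertible, $R^\eps$ and $S^\eps$ generate the same stochastic integrals. For $X=x+H\cdot S^\eps$, It\^o's formula gives $d(XL^\eps)=L^\eps(H-\eps X\nu)\,dR^0$. The same computation applies in the opposite direction to $1/L^\eps=\mathcal E(\eps\nu\cdot S^\eps)$. Hence, as in \cite{MS19, Mos21},
\begin{equation}\label{numeraire}
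\mathcal X^\eps(x)=\mathcal X^0(x)/L^\eps,\qquad X^{\pi,\eps}L^\eps=X^{\pi,0}\mathcal E(\eps P),
\end{equation}
where $P:=(\psi^\top\pi-\nu)\cdot\left(R^0-\langle R^0,\pi\cdot R^0\rangle\right)$. Let
$$\mathcal C_t:=\left\{\rho\geq0:\ \rho\leq X_T\text{ for some }X\in\mathcal X^0(1)\text{ with }X=1\text{ on }[0,t]\right\}.$$
This set is convex and stable under pasting along events of $\mathcal F_t$. We use the known fact that, under NUPBR, it is bounded and closed in probability; see \cite[Proposition 3.1]{KS99} and its extension in \cite{CCFM17}, applied to $1_{(t,T]}\cdot R^0$. For an $\mathcal F_t$-measurable $a$ and $|\eps|\leq2\eps_0$, define
\begin{equation}\label{defw}
w_t(a,\eps):=\esssup_{\rho\in\mathcal C_t}\E_t\left[U\left(\hat X_t\,\rho\,e^{\Lambda(a,\eps)}\right)\right],\qquad\Lambda(a,\eps):=a+\eps F+\tfrac12\eps^2G.
\end{equation}
Since $1/L^\eps_T=e^{\Lambda(0,\eps)}$, it follows from \eqref{numeraire} that, for $|\eps|\leq\eps_0$,
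\begin{equation}\label{Jw}
J^\eps_t=w_t(a_t(\eps),\eps),\qquad a_t(\eps):=\log\frac{X^{\pi,0}_t}{\hat X_t}+\eps P_t-\tfrac12\eps^2\langle P\rangle_t.
\end{equation}

\section{Characterization of the optimizers}\label{secOpt}

\subsection{Existence and the first-order condition}
The next lemma is standard, and its uniform integrability argument comes from \cite{KS03}. It does not use Assumptions \ref{asFin} and \ref{asPert}.

\begin{Lemma}\label{lemExist}
Let $t\in[0,T]$, let $\mathcal U$ satisfy Assumption \ref{asU}, and suppose that $f(x):=\sup_{\rho\in\mathcal C_t}\E[\mathcal U(x\rho)]$ is finite for all $x>0$. Then $f(1)$ is attained at a unique $\hat\rho$. We have $\hat\rho>0$, $\hat\rho\,\mathcal U'(\hat\rho)\in\mathbb L^1$, and
\begin{equation}\label{foc}
\E_t[\rho\,\mathcal U'(\hat\rho)]\leq\E_t[\hat\rho\,\mathcal U'(\hat\rho)],\qquad\rho\in\mathcal C_t.
\end{equation}
In particular, by concavity, $\hat\rho$ also maximizes $\E_t[\mathcal U(\rho)]$.
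\end{Lemma}

\begin{proof}
As $f(1/2)$ and $f(1)$ are finite, there is $\rho^\circ\in\mathcal C_t$ with $\rho^\circ\geq1/2$ and $\mathcal U(\rho^\circ)\in\mathbb L^1$. Subtracting $\mathcal U(\rho^\circ)$ from $\mathcal U$, we may assume that $\mathcal U(\rho^\circ)=0$. Applying \eqref{growth2} at $x=\rho+\rho^\circ$, we get
$$\E[\mathcal U^+(j\rho)]\leq Cj^{1-1/b}\,\E[\mathcal U(2\rho+2\rho^\circ)]\leq Cj^{1-1/b}f(4),\qquad\rho\in\mathcal C_t,\ j\geq1 .$$
If the $\mathbb L^1$-bounded family $\{\mathcal U^+(\rho):\rho\in\mathcal C_t\}$ were not uniformly integrable, there would be $\delta>0$, disjoint events $B_i$ and $\rho_i\in\mathcal C_t$ with $\E[\mathcal U^+(\rho_i)1_{B_i}]\geq\delta$. Then $\E[\mathcal U^+(\rho_1+\dots+\rho_j)]\geq j\delta$, which contradicts the last display for large $j$. By \cite[Lemma A1.1]{DS94}, some forward convex combinations of a maximizing sequence converge a.s. By Fatou's lemma, their limit $\hat\rho\in\mathcal C_t$ is a maximizer. It is unique by strict concavity.

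By \eqref{growth} and \eqref{growth2}, both $\hat\rho\,\mathcal U'(\hat\rho)1_{\{\hat\rho>0\}}$ and $\mathcal U(\hat\rho)-\mathcal U(\hat\rho/2)$ are at most $C(\mathcal U(2\hat\rho)-\mathcal U(\hat\rho))\in\mathbb L^1$. For $\rho\in\mathcal C_t$ and $\delta\leq1/2$, the quotients $(\mathcal U(\hat\rho+\delta(\rho-\hat\rho))-\mathcal U(\hat\rho))/\delta$ have nonpositive expectations, are bounded below by $2(\mathcal U(\hat\rho/2)-\mathcal U(\hat\rho))$, and increase as $\delta\searrow0$. Monotone convergence yields $\E[(\rho-\hat\rho)\mathcal U'(\hat\rho)]\leq0$. As $\mathcal U'(0)=\infty$, the choice $\rho=1$ shows that $\hat\rho>0$. Replacing $\rho$ by $\rho1_B+\hat\rho1_{B^c}$, $B\in\mathcal F_t$, gives \eqref{foc}.
\end{proof}

The first-order condition for $\hat X$, tested on $\hat X_t\rho1_B+\hat X_T1_{B^c}$ with $B\in\mathcal F_t$, gives
\begin{equation}\label{foc0}
\hat\E_t\left[\hat X_t\rho/\hat X_T\right]\leq1,\qquad\rho\in\mathcal C_t,\quad t\in[0,T].
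\end{equation}

\subsection{Estimates that are uniform in time}
Using c\`adl\`ag versions of the martingales involved, let
$$\Omega_{t,i}:=\left\{\E_t\big[\hat D+|U(\hat X_T)|\big]+\hat\E_t\big[e^{\bar c\,\Gamma}\big]\leq i\right\}\in\mathcal F_t,\qquad i\in\mathbb N.$$
C\`adl\`ag paths are bounded. Therefore almost every $\omega$ belongs to $\bigcap_{t\in[0,T]}\Omega_{t,i}$ for all large $i$.

\begin{Lemma}\label{lemUniform}
Let $t\in[0,T]$, $i\in\mathbb N$, $|\eps|\leq2\eps_0$, and let $a$ be $\mathcal F_t$-measurable with $|a|\leq i$. Then \eqref{defw} has a unique maximizer $\hat\rho>0$. With $\xi:=\hat X_t\hat\rho\,e^{\Lambda(a,\eps)}$ and $D:=\xi U'(\xi)$, the variables $U(\xi)$ and $D$ are integrable, and
\begin{equation}\label{focD}
\E_t[D\rho/\hat\rho]\leq\E_t[D],\qquad\rho\in\mathcal C_t.
\end{equation}
Moreover, for a constant $C$ that depends only on $i,c_1,c_2,\bar c$,
\begin{equation}\label{uniform}
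|w_t(a,\eps)|\leq C,\qquad\E_t[D]\leq C,\qquad\E_t\big[De^{c'\Gamma}\big]\leq C\,\E_t[D]\qquad\text{on }\Omega_{t,i}.
\end{equation}
\end{Lemma}

\begin{proof}
Write $\Lambda=\Lambda(a,\eps)$ and note that $|\Lambda|\leq i+c'\Gamma$. Let $\mathcal U(x):=U(\hat X_txe^\Lambda)$. By \eqref{growth}, for $x>0$ and $\rho\in\mathcal C_t$,
\begin{align*}
\mathcal U(x\hat X_T/\hat X_t)&\geq U(\hat X_T)-\hat De^{b|\Lambda+\log x|},\\
\mathcal U(x\rho)&\leq V\big(U'(\hat X_T)e^{-\Lambda}\big)+x\hat X_t\rho\,U'(\hat X_T)\leq U(\hat X_T)+\hat De^{b|\Lambda|}+x\hat D\,\hat X_t\rho/\hat X_T.
\end{align*}
In view of \eqref{foc0} and Assumption \ref{asPert}, Lemma \ref{lemExist} applies to $\mathcal U$. This gives all assertions up to \eqref{focD}. The same two inequalities with $x=1$ give the bound on $w_t$.

Put $\alpha:=\xi/\hat X_T$ and $\beta:=U'(\xi)/U'(\hat X_T)$, so that $D=\alpha\beta\hat D$. Let $\mu:=\hat\E_t[\alpha\beta]$, which is finite. From \eqref{foc0} with $\rho=\hat\rho$ and \eqref{focD} with $\rho=\hat X_T/\hat X_t$, we get
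\begin{equation}\label{two}
\hat\E_t[\alpha e^{-\Lambda}]\leq1,\qquad\hat\E_t[\beta e^\Lambda]\leq\mu .
\end{equation}
If $\alpha\geq1$, then $\beta\leq\alpha^{-c_1}$. If $\alpha<1$, then $\beta>1$ and $\alpha\leq\beta^{-1/c_2}$. In both cases,
$$\alpha\beta\leq\max(\alpha,\beta)^{1-1/b}\leq\left(\alpha e^{-\Lambda}+\beta e^\Lambda\right)^{1-1/b}e^{|\Lambda|}.$$
By H\"older's inequality and $2bc'=\bar c$, on $\Omega_{t,i}$ we have
$$\mu\leq\hat\E_t\big[\alpha\beta e^{c'\Gamma}\big]\leq(1+\mu)^{1-1/b}\,\hat\E_t\big[e^{b|\Lambda|+bc'\Gamma}\big]^{1/b}\leq C(1+\mu)^{1-1/b}.$$
Hence $\mu\leq C$, and then $\hat\E_t[\alpha\beta e^{c'\Gamma}]\leq C$. Next, by Markov's inequality, on $\Omega_{t,i}$ the event $\{\alpha e^{-\Lambda}\leq4,\ |\Lambda|\leq C\}$ has conditional $\hat\Q$-probability at least $1/2$ if $C$ is large. On this event, $\beta e^\Lambda\geq\min(1,\alpha^{-c_2})e^\Lambda$ is bounded away from zero. Thus \eqref{two} gives $\mu\geq1/C$. Since $\E_t[D]=\mu\E_t[\hat D]$ and $\E_t[De^{c'\Gamma}]=\hat\E_t[\alpha\beta e^{c'\Gamma}]\E_t[\hat D]$, we obtain \eqref{uniform}.
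\end{proof}

\subsection{Change of measure and num\'eraire}\label{secChange}
In the setting of Lemma \ref{lemUniform}, $\hat\rho$ is the terminal value of a process $\tilde X=\mathcal E(\hat\pi\cdot R^0)$ with $\hat\pi=0$ on $[0,t]$. Following \cite{KS06}, we use it as the num\'eraire. Set
\begin{equation}\label{normalize}
\tilde M:=1_{(t,T]}\cdot\left(R^0-\langle R^0,\hat\pi\cdot R^0\rangle\right),\qquad\tilde U(x):=\frac{U(\xi x)-U(\xi)}{D}.
\end{equation}
By It\^o's formula, the ratios $X/\tilde X$, where $X\in\mathcal X^0(1)$ equals $1$ on $[0,t]$, are exactly the nonnegative processes $1+H\cdot\tilde M$. The field $\tilde U$ satisfies $\tilde U(1)=0$ and $\tilde U'(1)=1$. It inherits Assumption \ref{asU} and the order of smoothness of $U$, with the same constants.

Given $B\in\mathcal F_t$ with $B\subseteq\Omega_{t,i}$ and $\mathbb P[B]>0$, we restrict the stochastic basis to $B$ and $[t,T]$ and define $d\Q:=D\,d\mathbb P/\E[D1_B]$ there. By \eqref{focD}, $\E^\Q[H\cdot\tilde M_T]\leq0$ whenever $1+H\cdot\tilde M\geq0$. Taking small positive and negative multiples, we see that every bounded integral $H\cdot\tilde M$ has zero mean at $T$. Therefore the continuous process $\tilde M$ is a $\Q$-local martingale. By \eqref{uniform}, $\E^\Q[e^{c'\Gamma}]\leq C$. Finally, if $(a',\eps')$ is another pair as in Lemma \ref{lemUniform}, possibly with a larger $i$, then its optimizer exists, and so
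\begin{equation}\label{reduction}
\E[w_t(a',\eps')-w_t(a,\eps)\,|\,B]=\E[D|B]\sup_{X=1+H\cdot\tilde M\geq0}\E^\Q\left[\tilde U\left(X_Te^{\Lambda(a',\eps')-\Lambda(a,\eps)}\right)\right].
\end{equation}

\section{Stability analysis}\label{secStab}

In sections \ref{secLinear} and \ref{secPoint} we work on an arbitrary stochastic basis over $[t,T]$ satisfying the usual conditions. Its probability measure is $\Q$, and $\E$ stands for $\E^\Q$. The process $\tilde M$ is any continuous local martingale with $\tilde M_t=0$.

We identify an element $m$ of $\mathbb L^2$ with the martingale $(m_u)_{u\in[t,T]}$ that it closes, and write $m^*:=\sup_u|m_u|$. Let $\mathcal M$ be the closed subspace of square integrable martingales $H\cdot\tilde M$, and let $\mathcal N$ be its orthogonal complement in $\mathbb L^2$. By the Kunita--Watanabe decomposition, the product of an element of $\mathcal N$ and any integral $H\cdot\tilde M$ is a local martingale.

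\subsection{The linearized problem}\label{secLinear}

\begin{Lemma}\label{lemLinear}
Let $A$ be a random variable with values in $[c_1,c_2]$ and let $g\in\mathbb L^2$. There is a unique pair $(m,n)\in\mathcal M\times\mathcal N$ such that $n=Am+g$. Suppose that either
\begin{enumerate}
\item[(i)] $2<q<r^*$ and $\Q[|g|>y]\leq C_0y^{-q}$ for all $y>0$, or
\item[(ii)] $q=r^*<\infty$ and $\E[|g|^{2q+2}]\leq C_0$.
\end{enumerate}
Then $\Q[m^*+|n|>y]\leq Cy^{-q}$ for all $y>0$, where $C$ depends only on $c_1,c_2,q,C_0$.
\end{Lemma}

\begin{proof}
The condition $Am+g\in\mathcal N$ says that $m$ minimizes the coercive and strictly convex functional $\E[Am^2+2gm]$ over $\mathcal M$. This gives existence and uniqueness. From $\E[Am^2]=-\E[gm]$ we get $\|m\|_2+\|n\|_2\leq C\|g\|_2$.

{\it Step 1.} Let $Z:=\max(\kappa m,n)$. We claim that
\begin{equation}\label{key}
\E\left[(\kappa m-y)(n-y)1_{\{Z>y\}}\right]\leq0,\qquad y>0.
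\end{equation}
Let $\tau$ be the first time $u$ at which $\max(\kappa m_u,n_u)\geq y$, with $\tau=\infty$ if there is none. The martingale $m$ is continuous and starts at $0$. Hence on $\{\tau\leq T\}$ we have $\kappa m_\tau\leq y$, and either $\kappa m_\tau=y$ or $n_\tau\geq y$. So the uniformly integrable martingale $(\kappa m_u-y)(n_u-y)$ is nonpositive at $\tau$, and $\E[(\kappa m-y)(n-y)1_{\{\tau\leq T\}}]\leq0$. The event $\{Z>y\}$ is contained in $\{\tau\leq T\}$, and the product is nonnegative on $\{Z\leq y\}$. This proves \eqref{key}.

{\it Step 2.} Since $A/\kappa\in[1/K,K]$, we have $\min(\kappa m,n)\geq Z/K-K|g|$ on $\{Z>0\}$. Put $\zeta:=(Z-y)^+$ and $\Psi(y):=\E[\zeta^2]$, so that $\Psi'(y)=-2\E[\zeta]$. Then \eqref{key} yields
$$\Psi(y)\leq(K-1)y\,\E[\zeta]+K^2\E[|g|\zeta].$$
For $\theta\in(0,1]$ we have $K^2|g|\zeta\leq\theta y\zeta+\theta\zeta^2+\theta^{-1}K^4g^21_{\{K^2|g|>\theta y\}}$. Consequently,
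\begin{equation}\label{ode}
y\Psi'(y)+\gamma(\theta)\Psi(y)\leq\frac{2K^4}{\theta^2}\E\left[g^21_{\{K^2|g|>\theta y\}}\right],\qquad\gamma(\theta):=\frac{2(1-\theta)}{K-1+\theta}.
\end{equation}
Observe that $\gamma(0+)=r^*-2$ and $\Psi(1)\leq C$.

In case (i), fix $\theta$ with $\gamma:=\gamma(\theta)>q-2$. The right-hand side of \eqref{ode} is at most $Cy^{2-q}$, so $(y^\gamma\Psi)'\leq Cy^{\gamma+1-q}$, and we integrate from $1$.

In case (ii), take $\theta=y^{-1/2}$ for $y\geq1$. Then $\gamma(\theta)\geq q-2-Cy^{-1/2}$, and the right-hand side of \eqref{ode} is at most $Cy^{1-q}$. Thus $(y^{q-2}\Psi)'\leq Cy^{-3/2}(y^{q-2}\Psi)+Cy^{-2}$, and we apply Gronwall's inequality.

In both cases $\Psi(y)\leq Cy^{2-q}$ for $y\geq1$. The same argument applies to $(-m,-n,-g)$. Therefore $(\kappa|m|-y)^+$ and $(|n|-y)^+$ have second moments at most $Cy^{2-q}$. Doob's inequality for the submartingale $((\kappa|m_u|-y)^+)^2$ and Chebyshev's inequality give $\Q[\kappa m^*>2y]+\Q[|n|>2y]\leq Cy^{-q}$ for $y\geq1$, which suffices.
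\end{proof}

\subsection{Expansion at a point}\label{secPoint}

\begin{Proposition}\label{propPoint}
Let $\tilde U$ be smooth of order $s$, with $\tilde U(1)=0$ and $\tilde U'(1)=1$. Let $r$ be admissible for $s$ and put $k:=k(r)$. Let $\ell(z)$, $z\in\mathbb R^2$, be a polynomial of degree at most two with $\ell(0)=0$, whose random coefficients are bounded in absolute value by some $\tilde\Gamma\geq1$ with $\E[e^{c'\tilde\Gamma}]\leq C_0$. Set
$$\Phi(z):=\sup\left\{\E\big[\tilde U\big(X_Te^{\ell(z)}\big)\big]:\ X=1+H\cdot\tilde M\geq0\right\}.$$
Then there is a polynomial $Q$ of degree at most $k$, with coefficients bounded by $C$, such that
\begin{equation}\label{point}
|\Phi(z)-Q(z)|\leq C|z|^r,\qquad|z|\leq h_0:=\min(1,c'/(10b)).
\end{equation}
The constant $C$ depends only on $c_1,c_2,c',C_0,r,s$ and the bounds in Definition \ref{defSmooth}. The polynomial $Q$ depends on $\tilde U$ only through its derivatives at $1$ of orders at most $k$.

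If $\ell(z)=z\ell_1+z^2\ell_2/2$ depends on a single variable, then $Q'(0)=\E[\ell_1]$. If also $k\geq2$, then, with $A:=-\tilde U''(1)$,
\begin{equation}\label{second}
Q''(0)=\max_{m\in\mathcal M}\E\left[\ell_2+\ell_1^2+2\ell_1m-A(m+\ell_1)^2\right].
\end{equation}
\end{Proposition}

\begin{proof}
In case (a) of Definition \ref{defSmooth}, we replace $s$ by $r$ and choose $p\in(r,r^*)$. In case (b), we put $p:=r$ and replace $s$ by $\min(s,k+1)$. In both cases,
$$k<r=\min(p,s),\qquad p\neq s,\qquad2<p\leq r^*,\qquad2\leq s\leq k+1 .$$
The integer $N:=\lfloor k/2\rfloor$ satisfies
\begin{equation}\label{N}
2N<p,\qquad N\leq k-1,\qquad2\min(N+1,s-1)\geq s.
\end{equation}
On each compact subinterval of $(0,\infty)$, the $\Lip(s)$ norm of $\tilde U$ has a deterministic bound. So does the Lipschitz constant of $\tilde V'$, where $\tilde V$ is the conjugate of $\tilde U$.

{\it Step 1: the corrections.} Let $g(x,l):=e^l\tilde U'((1+x)e^l)-1$, and let $g_N$ be its Taylor polynomial of degree $N$ at $(0,0)$. We construct
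$$m(z)=\sum_{1\leq|\alpha|\leq N}z^\alpha m_\alpha,\qquad n(z)=\sum_{1\leq|\alpha|\leq N}z^\alpha n_\alpha,\qquad m_\alpha\in\mathcal M,\quad n_\alpha\in\mathcal N,$$
such that the polynomial $n(z)+g_N(m(z),\ell(z))$ has no terms of degree at most $N$. For $N=0$ the sums are empty and $g_N=0$. For $N\geq1$ we have $\partial_xg(0,0)=-A$ with $A\in[c_1,c_2]$. The coefficient of $z^\alpha$ vanishes if and only if
\begin{equation}\label{recursion}
n_\alpha=Am_\alpha+g_\alpha,
\end{equation}
where $g_\alpha$ is a polynomial, with bounded random coefficients, in the coefficients of $\ell$ and in the $m_\beta$ with $|\beta|<|\alpha|$. Counting degrees, we get
$$|g_\alpha|\leq C\,\Theta_{|\alpha|-1}^{|\alpha|},\qquad\text{where}\quad\Theta_j:=\tilde\Gamma+\sum_{1\leq|\beta|\leq j}\left(m_\beta^*+|n_\beta|\right)^{1/|\beta|}.$$
We solve \eqref{recursion} by induction on $j=|\alpha|$ and show at the same time that $\Q[\Theta_j>y]\leq Cy^{-p}$. The bound is clear for $j=0$. For $j=1$, all moments of $g_\alpha$ are bounded, and Lemma \ref{lemLinear} applies with $q=p$. For $2\leq j\leq N$, the induction hypothesis gives $\Q[|g_\alpha|>y]\leq Cy^{-p/j}$. As $2<p/j<r^*$ by \eqref{N}, Lemma \ref{lemLinear}(i) applies with $q=p/j$.

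Write $\Theta:=\Theta_N$ and $h:=|z|\in(0,h_0]$. On $\{h\Theta\leq1\}$ we have $m(z)^*+|n(z)|+|\ell(z)|\leq Ch\Theta$. Fix $\delta\in(0,1]$, depending only on this constant, such that the left-hand side is less than $1/8$ on
$$\mathcal G:=\{h\Theta\leq\delta\}.$$
Integrating the tail bound for $\Theta$ and using $p\neq s$, we find
\begin{equation}\label{tails}
\E\left[(h\Theta)^s1_{\mathcal G}\right]\leq Ch^r,\qquad\E\left[(h\Theta)^j1_{\mathcal G^c}\right]\leq Ch^p\leq Ch^r,\quad j=0,\dots,k.
\end{equation}
Taylor's formula for $g\in\Lip(s-1)$, the choice of the corrections, and \eqref{N} give
\begin{equation}\label{residual}
|n(z)+g(m(z),\ell(z))|^2\leq C(h\Theta)^{2\min(N+1,s-1)}\leq C(h\Theta)^s\qquad\text{on }\mathcal G.
\end{equation}

{\it Step 2: truncation.} Let $\bar m\in\mathcal M$ be the martingale $m(z)$ stopped when its absolute value reaches $1/2$. Then $|\bar m|\leq1/2$, and $\bar m=m(z)$ on $\mathcal G$.

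The martingale $n(z)$ may have large jumps, so we treat it differently. Decompose $f:=n(z)1_{\mathcal G}$ as $m'+n'$ with $m'\in\mathcal M$ and $n'\in\mathcal N$. As $n(z)\in\mathcal N$, the variable $m'$ is the projection of $-n(z)1_{\mathcal G^c}$ on $\mathcal M$. By \eqref{tails},
$$\|m'\|_2^2\leq C\,\E\left[(h\Theta)^{2N}1_{\mathcal G^c}\right]\leq Ch^r.$$
Let $\tau$ be the first time at which $|m'_u|=1/8$, or $T$ if there is none, and put
$$\bar n:=n'_\tau=\E[f|\mathcal F_\tau]-m'_\tau\in\mathcal N.$$
Since $|f|\leq1/8$, we have $|\bar n|\leq1/4$. The difference $f-\E[f|\mathcal F_\tau]$ vanishes on $\{\tau=T\}$, and its absolute value is at most $1/4=2|m'_\tau|$ on $\{\tau<T\}$. Hence $|f-\bar n|\leq3|m'_\tau|$, and
\begin{equation}\label{trunc}
\E\left[|\bar n-n(z)|^21_{\mathcal G}\right]\leq9\|m'\|_2^2\leq Ch^r.
\end{equation}

{\it Step 3: the duality gap.} Write $\ell=\ell(z)$ and set
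$$x:=(1+\bar m)e^\ell,\qquad y:=(1-\bar n)e^{-\ell},\qquad\Delta:=\tilde V(y)+xy-\tilde U(x)\geq0.$$
If $X=1+H\cdot\tilde M\geq0$, then $X_u(1-\bar n_u)$ is a nonnegative local martingale. Thus $\E[X_T(1-\bar n)]\leq\E[1-\bar n]=\E[xy]$. As $\tilde U(X_Te^\ell)\leq\tilde V(y)+X_T(1-\bar n)$ and $1+\bar m$ is feasible, we obtain
\begin{equation}\label{sandwich}
\E[\tilde U(x)]\leq\Phi(z)\leq\E[\tilde U(x)]+\E[\Delta].
\end{equation}
On $\mathcal G$, the variables $y$ and $y':=\tilde U'(x)=(1+g(m(z),\ell))e^{-\ell}$ stay in a fixed compact subinterval of $(0,\infty)$. There,
$$\Delta=\tilde V(y)-\tilde V(y')-\tilde V'(y')(y-y')\leq C\,|\bar n+g(m(z),\ell)|^2 .$$
Hence $\E[\Delta1_{\mathcal G}]\leq Ch^r$ by \eqref{tails}, \eqref{residual} and \eqref{trunc}. Further, \eqref{growth} gives $|\tilde U(x)|+\Delta\leq Ce^{b|\ell|}\leq Ce^{5bh\tilde\Gamma}$ everywhere. Splitting according to whether $h\tilde\Gamma\leq1$, and using $5bh\leq c'/2$, we get
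$$\E\big[e^{5bh\tilde\Gamma}1_{\mathcal G^c}\big]\leq e^{5b}\,\Q[\mathcal G^c]+C_0e^{-c'/(2h)}\leq Ch^r.$$
Together with \eqref{sandwich}, this proves that $|\Phi(z)-\E[\tilde U(x)1_{\mathcal G}]|\leq Ch^r$.

{\it Step 4: the polynomial.} Take the Taylor polynomial of degree $k$ of $(v,l)\mapsto\tilde U((1+v)e^l)$ at $(0,0)$, substitute $(m(z),\ell(z))$, and discard the terms of degree greater than $k$ in $z$. The result is $\sum_{1\leq|\alpha|\leq k}q_\alpha z^\alpha$, where the $q_\alpha$ do not depend on $z$ and $|q_\alpha|\leq C\Theta^{|\alpha|}$. On $\mathcal G$, it differs from $\tilde U(x)$ by at most $C(h\Theta)^s$. Since $k<p$, the coefficients of $Q(z):=\sum\E[q_\alpha]z^\alpha$ are bounded, and \eqref{point} follows from Step 3 and \eqref{tails}. As $N+1\leq k$, only the derivatives of $\tilde U$ at $1$ of orders at most $k$ enter $Q$.

In the case of one variable, with absent corrections read as zero, $q_1=m_1+\ell_1$ and, for $k\geq2$,
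$$2q_2=2m_2+\ell_2+\ell_1^2+2\ell_1m_1-A(m_1+\ell_1)^2 .$$
The elements of $\mathcal M$ have zero mean. Equation \eqref{recursion} reads $A(m_1+\ell_1)-\ell_1\in\mathcal N$, which is the first-order condition in \eqref{second}. This gives the last two assertions.
\end{proof}

\subsection{Regularity of the process}
We return to the measure $\mathbb P$. Let $\mathcal R_i:=[-i,i]\times[-\eps_0,\eps_0]$.

\begin{Lemma}\label{lemField}
Let $U$ be smooth of order $s$. There is a field $\bar w_t(a,\eps)$, $a\in\mathbb R$, $|\eps|\leq\eps_0$, which is c\`adl\`ag in $t$ and such that, for every $r$ admissible for $s$,
\begin{equation}\label{field}
\sup_{t\in[0,T]}\|\bar w_t\|_{\Lip(r),\,\mathcal R_i}<\infty,\qquad i\in\mathbb N,\quad\text{a.s.}
\end{equation}
For all $t$, $|\eps|\leq\eps_0$ and $\mathcal F_t$-measurable $a$, we have $\bar w_t(a,\eps)=w_t(a,\eps)$ a.s.
\end{Lemma}

\begin{proof}
{\it Step 1: averages.} Fix $t$, $i$, and $B$ as in section \ref{secChange}. For deterministic $z=(a,\eps)$, let $f(z):=\E[w_t(z)|B]$. In this step the constants may depend on $i$ and $r$, but not on $t$ or $B$. For $z\in\mathcal R_i$, the coefficients of $\Lambda(z+\cdot)-\Lambda(z)$ are bounded by $\Gamma$. By \eqref{uniform}, \eqref{reduction} and Proposition \ref{propPoint}, there are polynomials $Q_z$ of degree at most $k=k(r)$, with bounded coefficients, such that
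$$|f(z')-Q_z(z')|\leq C|z'-z|^r,\qquad|z'-z|\leq h_1:=\min(h_0,\eps_0).$$

We now use the classical converse of Taylor's theorem, whose proof is short. If $z,z'\in\mathcal R_i$ and $h:=|z-z'|\leq h_1/2$, then $|Q_z-Q_{z'}|\leq Ch^r$ on the disc of radius $h$ around $z'$. By scaling and the equivalence of norms on polynomials of degree at most $k$, the bounded functions $f_\alpha(z):=(\partial^\alpha Q_z)(z)$ satisfy
$$|f_\alpha(z')-(\partial^\alpha Q_z)(z')|\leq Ch^{r-|\alpha|},\qquad|\alpha|\leq k.$$
For $|\alpha|<k$, this shows that $f_\alpha$ is differentiable, with partial derivatives $f_{\alpha+(1,0)}$ and $f_{\alpha+(0,1)}$. For $|\alpha|=k$, it is a H\"older estimate. As $f_0=f$, we conclude that $\|f\|_{\Lip(r),\,\mathcal R_i}\leq C_i$.

{\it Step 2: a fixed time.} Let $\mathcal K_i$ consist of the restrictions to the rational points of $\mathcal R_i$ of all functions with $\Lip(r)$ norm at most $C_i$. This set is convex and, by the Arzel\`a--Ascoli theorem, compact in the product topology. By the Hahn--Banach and Lindel\"of theorems, it is the intersection of countably many closed half-spaces, each involving finitely many coordinates. By Step 1, the average of $w_t$ over every $B$ as above lies in each of these half-spaces. Therefore $w_t\in\mathcal K_i$ a.s.\ on $\Omega_{t,i}$.

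{\it Step 3: all times.} Fix a deterministic $z$. For $t<u$ we have $\hat X_u\mathcal C_u\subseteq\hat X_t\mathcal C_t$, so $w(z)$ is a supermartingale. Let $\xi$ and $\tilde X$ be the optimizers at time $t$, and put $\eta_u:=\hat X_u/(\hat X_t\tilde X_u)$. At time $u$, use $\tilde X_T/\tilde X_u$ on $\{\eta_u\geq1/2\}$ and $\hat X_T/\hat X_u$ elsewhere. This gives
$$\E[w_u(z)]\geq\E\left[U(\eta_u\xi)1_{\{\eta_u\geq1/2\}}+U\big(\hat X_Te^{\Lambda(z)}\big)1_{\{\eta_u<1/2\}}\right].$$
By \eqref{growth}, $U(\xi/2)$ and $U(\hat X_Te^{\Lambda(z)})$ are integrable. Also $\eta_u\to1$ as $u\searrow t$. By Fatou's lemma, the nonincreasing function $t\mapsto\E[w_t(z)]$ is right-continuous. Hence $w(z)$ has a c\`adl\`ag version, which we choose for every rational $z$.

By Step 2, for almost every $\omega$ and all large $i$ we have $w_t\in\mathcal K_i$ for all rational $t$ and for $t=T$. As $\mathcal K_i$ is closed, this holds for all $t$. Let $\bar w_t$ be the continuous extension of $w_t$ from the rational points. It does not depend on $r$, it satisfies \eqref{field}, and it is c\`adl\`ag in $t$ as a uniform limit of c\`adl\`ag paths.

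For any deterministic $z\in\mathcal R_i$, Step 1 and bounded convergence show that $\bar w_t(z)$ and $w_t(z)$ have the same averages over all $B$. As $i$ is arbitrary, they agree a.s. By pasting, this extends to countably valued $a$. It extends to all $\mathcal F_t$-measurable $a$ because $w_t$ is monotone and $\bar w_t$ is continuous in $a$.
\end{proof}

Let $\mathbb D$ be the Banach space of c\`adl\`ag functions on $[0,T]$ with the uniform norm.

\begin{Theorem}\label{thmMain}
Let Assumptions \ref{asU}, \ref{asFin} and \ref{asPert} hold, and let $U$ be smooth of order $s\in[2,\infty]$, which is no restriction for $s=2$. Then the processes $J^\eps$, $|\eps|\leq\eps_0$, have c\`adl\`ag versions with the following properties.
\begin{enumerate}
\item[(i)] For every $r$ admissible for $s$, the map $\eps\mapsto J^\eps\in\mathbb D$ belongs to $\Lip(r)$ on $[-\eps_0,\eps_0]$ almost surely. In particular, there is a finite random variable $\Xi$ such that, for all $\eps,\eps'\in[-\eps_0,\eps_0]$,
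$$\sup_{t\in[0,T]}\Big|J^{\eps'}_t-\sum_{j=0}^{k(r)}\frac{(\eps'-\eps)^j}{j!}\,\partial^j_\eps J^\eps_t\Big|\leq\Xi\,|\eps'-\eps|^r.$$
\item[(ii)] For $t\in[0,T]$ and $|\eps|<\eps_0$, problem \eqref{defJ} has a unique optimal terminal wealth $\xi$, and
\begin{equation}\label{first}
\partial_\eps J^\eps_t=\E_t\left[\xi U'(\xi)\left(P_t-\eps\langle P\rangle_t+F+\eps G\right)\right].
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{Jw} and Lemma \ref{lemField}, $\bar w_t(a_t(\eps),\eps)$ is a version of $J^\eps_t$. The coefficients of the quadratic polynomial $a_t(\cdot)$ are continuous in $t$. By \eqref{field} and the chain rule, this version is c\`adl\`ag in $t$, and its $\Lip(r)$ norm in $\eps$ is a.s.\ bounded uniformly in $t$. Hence the difference quotients defining its derivatives of orders at most $k(r)$ converge uniformly in $t$. This proves (i).

The events
$$B_i:=\Omega_{t,i}\cap\left\{|a_t(0)|+|P_t|+\langle P\rangle_t\leq i\right\}$$
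increase to a set of full measure, and $|a_t(\cdot)|\leq i$ on $B_i$. Lemma \ref{lemUniform} and pasting give the optimizer $\xi$. Let $B\in\mathcal F_t$ be a non-null subset of $B_i$. We apply \eqref{reduction} to $(a_t(\eps)1_{B_i},\eps)$ and $(a_t(\eps+z)1_{B_i},\eps+z)$. On $B$, the increment of $\Lambda$ is $z\ell_1+z^2\ell_2/2$, where
\begin{equation}\label{ells}
\ell_1:=P_t-\eps\langle P\rangle_t+F+\eps G,\qquad\ell_2:=G-\langle P\rangle_t.
\end{equation}
By Proposition \ref{propPoint} with $\tilde\Gamma=\Gamma+i$, the derivative of $\E[J_t^\eps1_B]$ is $\E[\xi U'(\xi)\ell_11_B]$. By Step 2 of the proof of Lemma \ref{lemField}, the $\Lip(r)$ norm of $\eps\mapsto J_t^\eps$ is bounded by a constant on $B_i$. We may therefore differentiate under the expectation, and \eqref{first} follows.
\end{proof}

\begin{Remark}
At $\eps=0$, \eqref{first} is the formula of \cite[Theorem 4.10]{Mos21}. In view of Remark \ref{remAs}, the case $r=s=2$ already contains that theorem. The higher derivatives are found in the same way from the linear equations \eqref{recursion}. The second one comes from \eqref{second} and \eqref{ells}; at $t=0$ and $\eps=0$ it was found in \cite{MS19}. That paper does not need H\"older continuity of the risk aversion, so its expansion is not a special case of Theorem \ref{thmMain}.
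\end{Remark}

\section{Sharpness of the order}\label{secSharp}

The next theorem shows that Theorem \ref{thmMain}(i) fails for every $r\geq2$ that is not admissible for $s=\infty$. It fails at a fixed time, and also in the sense of convergence in probability.

\begin{Theorem}\label{thmSharp}
Let $0<c_1<c_2$. There is a model satisfying Assumptions \ref{asU}, \ref{asFin} and \ref{asPert}, with $d=1$, $T=3$, $\psi=0$, bounded $\pi$ and $\Gamma$, and a deterministic utility that is smooth of order $\infty$, with the following property. On an event $B_0\in\mathcal F_1$ of positive probability, $J^\eps_1=f(\eps)$ for a deterministic function $f$, and no polynomial $Q$ satisfies, as $\eps\searrow0$,
\begin{equation}\label{noexp}
f(\eps)-Q(\eps)=\begin{cases}o(\eps^{r^*}),&\text{if }r^*\notin\mathbb N,\\ O(\eps^{r^*}),&\text{if }r^*\in\mathbb N.\end{cases}
\end{equation}
\end{Theorem}

Below, $c$ and $C$ are positive constants that do not depend on $j$ or $h$.

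\subsection{Construction of the model}
Fix an integer $j_0\geq r^*$. For $j\geq j_0$, let
$$t_j:=2-\frac{j_0}j,\qquad\alpha_j:=\frac{r^*}{r^*+2j},\qquad\beta_j:=\frac{r^*}{2j+2}.$$
As $1/K=1-2/r^*$, we have
\begin{equation}\label{stair}
\alpha_j\frac jK+(1-\alpha_j)(j+1)=j,\qquad\beta_j\frac{j+1}K+(1-\beta_j)(j+1)=j.
\end{equation}
Under a measure $\Q$, let $W$ be a Brownian motion on $[0,3]$. Let $I_j$ be events of probability $\beta_j$, independent of each other and of $W$. We use the augmented filtration generated by $W$ and the processes $1_{I_j}1_{[t_{j+1},3]}$. Let $H_j$ be an event of probability $\alpha_j$ determined by $W_{t_{j+1}}-W_{t_j}$. Thus $H_j$ can be hedged by trading in $W$, whereas $I_j$ cannot. Put
$$O_j:=\bigcap_{j_0\leq i<j}(H_i\cup I_i)^c,\qquad O'_j:=O_j\cap H_j^c,\qquad E^1_j:=O'_j\cap I_j,\qquad E^2_j:=O_j\cap H_j.$$
Since $(1-\alpha_j)(1-\beta_j)=1-r^*/j+O(j^{-2})$,
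\begin{equation}\label{probs}
cj^{-r^*}\leq\Q[O_j]\leq Cj^{-r^*},\qquad\Q[E_j^1]\geq cj^{-r^*-1}.
\end{equation}
In particular, the events $E^1_j$ and $E^2_j$ partition $\Omega$ up to a null set. Let $E^i:=\bigcup_jE^i_j$, and let $A:=c_i$ on $E^i$, $i=1,2$.

Let $U$ be a deterministic utility with
$$\varphi'(y)=\frac{c_1+c_2}2+\frac{c_2-c_1}2\cos\frac{c_1y}{c_2}.$$
As $|\varphi''|<c_1$, we have $x^2U'''/U'=(\varphi')^2+\varphi'-\varphi''>0$. The relative risk aversion equals $c_2$ at $1$. Let $x_*$ be the first point to the right of $1$ where it equals $c_1$; note that $x_*>e^3$. Set $\xi:=x_*$ on $E^1$ and $\xi:=1$ on $E^2$. Let $D:=\xi U'(\xi)$, and define $\tilde U$ by \eqref{normalize}. On $E^i$, the field $\tilde U$ is a deterministic function $u_i$ with $u_i''(1)=-c_i$ and $u_i'''>0$. Therefore
\begin{equation}\label{tangent}
\tilde U'(x)\geq1-A(x-1)+c\min(1,|x-1|)^2,\qquad x>0.
\end{equation}

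We choose the market so that $\xi$ is the optimal outcome from unit wealth at time $1$. Let $\hat\pi_u:=(3-u)^{-1/2}$ from time $2$ until $\mathcal E(-\hat\pi\cdot W)$ equals $1/\xi$, and $\hat\pi:=0$ at all other times. This level is reached before time $3$, because $1/\xi\leq1$ and the unstopped exponential tends to zero. Define
$$R^0_u:=W_u+\min(u,1)+\int_0^u\hat\pi_v\,dv,\qquad\frac{d\mathbb P}{d\Q}:=\frac{\kappa_0}D,$$
where $\kappa_0$ is the normalizing constant. Then $\mathcal E(\hat\pi\cdot R^0)=1/\mathcal E(-\hat\pi\cdot W)$ has terminal value $\xi$. The density takes at most two values and is independent of $\mathcal F_1$. By Girsanov's theorem, $R^0$ has the form \eqref{defR} under $\mathbb P$, with $\lambda=1$ on $[0,1]$.

Let $\sigma$ be the first time at which $|R^0|=1$, capped at $1/2$. Let $\tau$ be the first time after $1/2$ at which $\mathcal E(R^0)=1$, capped at $1$. We take
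$$\bar x:=1,\qquad\psi:=0,\qquad\nu:=2\cdot1_{[0,\sigma]},\qquad\pi:=1_{[0,\tau]}.$$
The event $B_0:=\{\sigma=1/2,\ \tau<1\}$ has positive probability, and $X^{\pi,\eps}_1=e^\eps$ on $B_0$.

Assumption \ref{asPert} holds because $\Gamma$ is bounded. Assumption \ref{asFin} holds for every deterministic utility satisfying Assumption \ref{asU}. Indeed, holding cash gives the lower bound. For the upper bound, $\E^\Q[X_3e^{-W_1-1/2}/\xi]\leq x$ for $X\in\mathcal X^0(x)$, and we use \eqref{growth2} and H\"older's inequality.

\subsection{The optimal wealth}
From now on, $\E$ stands for $\E^\Q$. Let $\tilde M:=W-W_1$ on $[1,3]$, and
$$\phi(x):=\sup\left\{\E[\tilde U(X_3)]:\ X=x+H\cdot\tilde M\geq0\right\}.$$
This function is finite, since $\tilde U(x)\leq x-1$. A {\it plan} is a pair of nonnegative sequences with
\begin{equation}\label{budget}
x_{j_0}=x,\qquad x_j=\alpha_jx'_j+(1-\alpha_j)x_{j+1},\quad j\geq j_0.
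\end{equation}
Each plan defines a feasible $X$. On $O_j$ we replicate $x'_j1_{H_j}+x_{j+1}1_{H_j^c}$ during $[t_j,t_{j+1}]$, and otherwise we do not trade. Only finitely many periods are active along almost every path. The terminal value is $x_{j+1}$ on $E^1_j$ and $x'_j$ on $E^2_j$.

Conversely, for a feasible $X$ put $x_j:=\E[X_{t_j}|O_j]$ and define $x'_j$ by \eqref{budget}. As $X$ is continuous, $I_j$ is independent of $(X_{t_{j+1}},1_{O'_j})$. So $x_{j+1}$ is also the mean of $X_{t_{j+1}}$ given $O'_j$, and given $E_j^1$. As $X$ is a supermartingale, $\E[X_3|E^1_j]\leq x_{j+1}$ and $\E[X_3|E^2_j]\leq x'_j$. By Jensen's inequality, this plan is at least as good as $X$.

It follows that the optimizer of $\phi(x)$, which exists and is unique by Lemma \ref{lemExist}, is given by a plan. The averaging also works given any non-null event of $\mathcal F_1$, so $\phi(x)$ is the conditional value at time $1$ as well. In the $\eps$-market, the terminal wealths reachable from $x$ at time $1$ are the variables $\xi X_3$ with $X$ feasible. Consequently,
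\begin{equation}\label{Jphi}
J^\eps_1=\E^{\mathbb P}[U(\xi)]+\kappa_0\,\phi(e^\eps)\qquad\text{on }B_0.
\end{equation}

By \eqref{stair}, $x_j=j$ and $x'_j=j/K$ form a plan. Let $m$ be its terminal value. Let $n$ be the terminal value of the pure jump martingale that starts at $j_0$ and, on $O'_j$, jumps at time $t_{j+1}$ from $j$ to $(j+1)/K$ on $I_j$ and to $j+1$ on $I_j^c$. Both martingales are square integrable by \eqref{probs}, as $r^*>2$. We have $(m,n)=(j+1,(j+1)/K)$ on $E^1_j$ and $(m,n)=(j/K,j)$ on $E^2_j$. Thus
\begin{equation}\label{mn}
m-j_0\in\mathcal M,\qquad n\in\mathcal N,\qquad Am=\kappa n.
\end{equation}

\begin{Lemma}\label{lemGrowth}
For $h\in(0,1)$, the optimal plan for $\phi(1+h)$ satisfies $x_j-1\geq c\min(jh,1)$ for all $j\geq j_0$.
\end{Lemma}

\begin{proof}
Let $X$ be its wealth process, $Y:=\tilde U'(X_3)$, and $d_j:=x_j-1$. By Lemma \ref{lemExist}, $x'_j>0$. Hence, for small $\delta>0$,
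$$X_3+\delta\Big(m1_{O'_j}-(j+1)\frac{1-\alpha_j}{\alpha_j}1_{E^2_j}\Big)$$
is the terminal value of a plan with the same initial wealth. So \eqref{foc} gives $(j+1)u_2'(x'_j)\geq\E[Ym|O'_j]$. By \eqref{tangent} and \eqref{mn}, $Ym\geq m-\kappa n(X_3-1)$. Given $O'_j$, the means of $m$ and $n$ are $j+1$ and $j$. The mean of $nX_3$ is at most $jx_{j+1}$, because $n_uX_u$ is a nonnegative local martingale. Therefore
\begin{equation}\label{branch}
u_2'(x'_j)\geq1-\kappa\frac j{j+1}d_{j+1}.
\end{equation}
If $d_{j+1}\leq0$, then $x'_j\leq1$ by \eqref{branch}, and $d_j\leq0$ by \eqref{budget}. As $d_{j_0}=h$, all $d_j$ are positive.

Suppose that $d_{j+1}\leq1/(2\kappa)$. The inverse of $u_2'$ is smooth and decreasing, with derivative $-1/c_2$ at $1$. Since $\kappa/c_2=1/K$, \eqref{branch} gives $x'_j-1\leq\frac j{K(j+1)}d_{j+1}+Cd_{j+1}^2$. By \eqref{budget} and \eqref{stair},
$$\frac{d_j}j\leq\frac{d_{j+1}}{j+1}+C\Big(\frac{d_{j+1}}{j+1}\Big)^2,\qquad\text{and hence}\qquad\frac{j+1}{d_{j+1}}\leq\frac j{d_j}+C.$$
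If instead $d_{j+1}>1/(2\kappa)$, then $(j+1)/d_{j+1}\leq2\kappa(j+1)$. By induction, $j/d_j\leq j_0/h+Cj$ for all $j$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}]
By \eqref{Jphi}, it suffices to rule out \eqref{noexp} for $\phi(1+h)$ as $h\searrow0$. Note that $\phi(e^z)$ is the function $\Phi$ of Proposition \ref{propPoint} for $\ell(z)=z$. Let $X$ be the optimizer for $\phi(1+h)$, with $h>0$ small.

{\it Case 1: $r^*=3$.} By \eqref{mn}, the maximum in \eqref{second} is attained at $m/j_0-1$ and equals $1-\kappa\E[mn]/j_0^2=1-\kappa$. Proposition \ref{propPoint} with $r=5/2$ gives
$$\phi(1+h)=h-\tfrac12\kappa h^2+O(h^{5/2}).$$
Investing additional capital in $m/j_0$, we see that the right derivative of the concave function $\phi$ at $1+h$ is at least $\E[\tilde U'(X_3)m]/j_0$. By \eqref{tangent}, \eqref{mn}, \eqref{probs} and Lemma \ref{lemGrowth}, this is at least
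$$1-\kappa h+c\sum_{j_0\leq j\leq1/h}j^{-4}\,j\,(jh)^2\geq1-\kappa h+ch^2\log(1/h).$$
Integrating, we get $\phi(1+h)\geq h-\frac12\kappa h^2+ch^3\log(1/h)$. The two estimates on $\phi$ exclude a polynomial expansion with a remainder $O(h^3)$.

{\it Case 2: $r^*\neq3$.} We compare $U$ with a second utility. Choose a smooth function $\chi\geq0$ that vanishes on $(0,1/2]$, increases strictly on $[1,2]$, and is constant on $[2,\infty)$. If $r^*\notin\mathbb N$, we require that $\chi=0$ on $(0,1]$. If $r^*\in\{4,5,\dots\}$, we require that $\chi(x)=1+(x-1)^{r^*}$ near $1$. Put
$$U^\chi(x):=U(x)+\delta\chi(x/x_*).$$
The relative risk aversions of $U^\chi$ and $U$ differ only on $[x_*/2,2x_*]$ and, for small $\delta>0$, by at most $C\delta(x-x_*)^2$. On this interval, that of $U$ is strictly less than $c_2$ and at least $c_1+c(x-x_*)^2$. We can therefore fix $\delta$ such that $U^\chi$ satisfies Assumption \ref{asU} with the same $c_1$ and $c_2$. It is smooth of order $\infty$.

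The derivatives of $U$ and $U^\chi$ at $\xi$ agree in all positive orders less than $r^*$. In particular, both utilities give the same $D$, and \eqref{Jphi} holds for $U^\chi$ in the same market, with a function $\phi^\chi$ in place of $\phi$. Proposition \ref{propPoint} gives the same polynomial for both. Hence $\Delta(h):=\phi^\chi(1+h)-\phi(1+h)$ satisfies
\begin{equation}\label{flat}
\Delta(h)=O(h^r)\qquad\text{for every }r<r^*.
\end{equation}
For a lower bound, we use $X$ in the problem for $\phi^\chi(1+h)$. The event $E^2$ contributes a nonnegative amount to the difference, because $\chi\geq0=\chi(1/x_*)$. By \eqref{probs} and Lemma \ref{lemGrowth},
$$\Delta(h)\geq c\sum_{j\geq j_0}j^{-r^*-1}\big(\chi(1+c\min(jh,1))-\chi(1)\big).$$
The terms with $j\geq1/h$ give $\Delta(h)\geq ch^{r^*}$. If $r^*\in\mathbb N$, the terms with $j\leq1/h$ give $\Delta(h)\geq ch^{r^*}\log(1/h)$.

Suppose that both $\phi$ and $\phi^\chi$ had expansions as in \eqref{noexp}. Then so would $\Delta$, and by \eqref{flat} its polynomial would have no terms of degree less than $r^*$. We would get $\Delta(h)=o(h^{r^*})$ for $r^*\notin\mathbb N$, and $\Delta(h)=O(h^{r^*})$ for $r^*\in\mathbb N$. This contradicts the lower bounds. Thus at least one of $U$ and $U^\chi$ has the required property.
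\end{proof}

\begin{Remark}
The drift on $[2,3]$ creates an arbitrage, which NUPBR allows. Its only purpose is to make the utility deterministic. If we take $\hat\pi=0$, $\mathbb P=\Q$, and the normalized random fields as utilities, the same proof gives a counterexample with an equivalent martingale measure.
\end{Remark}

\begin{Remark}
Lemma \ref{lemField} at $t=0$ and $\eps=0$ shows that the classical value function $x\mapsto\sup_{X\in\mathcal X^0(x)}\E^{\mathbb P}[U(X_T)]$ is locally in $\Lip(r)$ for every admissible $r$. The market above, started at time $1$, shows that for smooth utilities this range is exact for the dependence on the initial wealth as well.
\end{Remark}

\end{document}
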